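\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Approximating a Shortest Tour of Hyperplanes in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time $O(\min\{d,\log n\})$-approximation algorithm for the shortest tour that visits $n$ hyperplanes in $\R^d$, where $d$ is part of the input. The algorithm computes an ellipsoid that meets every hyperplane and replaces it by a few segments. We also show that, for some constant $c>0$, the problem is NP-hard to approximate within $c\log n$. Unless $\mathrm P=\mathrm{NP}$, the best ratio achievable in polynomial time is therefore $\Theta(\log n)$.
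\end{abstract}

\section{Introduction}

The Euclidean traveling salesman problem is a classical test case for approximation algorithms, and the role of the dimension in it is well understood. The problem is NP-hard in the plane~\cite{Pap77} and has a polynomial-time approximation scheme in every fixed dimension~\cite{Aro98,Mit99}. When the dimension grows with the input, it becomes APX-hard~\cite{Tre00}, but a constant factor remains achievable, as in every metric space. In the \emph{traveling salesman problem with neighborhoods} (TSPN) of Arkin and Hassin~\cite{AH94}, the points are replaced by regions, and the tour may visit each region anywhere. We study the case in which the regions are hyperplanes. This case differs from the point problem in a basic way: a tour visits a hyperplane exactly when its convex hull does. The main difficulty is thus to choose the shape of the hull.

For lines in the plane, an optimal tour can be found in polynomial time through the watchman route problem~\cite{Jon02}. Dumitrescu and Mitchell~\cite{DM03} raised the problem for planes in $\R^3$. Dumitrescu and T\'oth~\cite{DT16} gave a $(1+\eps)2^{d-1}/\sqrt d$-approximation for hyperplanes in $\R^d$ by touring the vertices of a small box that meets all of them. Antoniadis, Fleszar, Hoeksma, and Schewior~\cite{AFHS20} later obtained a $(1+\eps)$-approximation. Both algorithms take linear time for fixed $d$ and $\eps$, but their running times are at least exponential in $d$. No hardness result accompanies them. The NP-hardness of the problem is listed as open in~\cite{DT16,AFHS20,AKLV22}. These papers treat $d$ as a constant in the hyperplane problem, but to our knowledge no hardness was known even for unbounded $d$.

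For related problems, more is known in high dimension. TSPN with lines has an $O(\log^3n)$-approximation whose running time is polynomial in both $n$ and $d$~\cite{DT16}. Antoniadis, Kisfaludi-Bak, Laekhanukit, and Vaz~\cite{AKLV22} proved that TSPN with $k$-dimensional flats is APX-hard for $1\le k\le d-2$, and they obtained larger constant gaps for lines in dimension $O(\log n)$. Their reductions do not apply to hyperplanes. One particular family of hyperplanes, the tangent hyperplanes of the unit sphere, has been studied in connection with online search. Antoniadis, Hoeksma, Kisfaludi-Bak, and Schewior~\cite{AHKS22} visit this family by a tour of length $(2d)^{3/2}$, and a theorem of Nazarov~\cite[Appendix]{GW22} shows that this order is optimal.

Scaling that tour to a smallest ball that meets all input hyperplanes gives an $O(d^{3/2})$-approximation in polynomial time. We are not aware of a better earlier bound in terms of $d$. The known results therefore allow anything between an exact algorithm and a polynomial approximation ratio.

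\begin{center}
\textbf{Question.} \emph{Is TSPN with hyperplanes NP-hard when the dimension is part of the input, and how well can it be approximated in time polynomial in both $n$ and $d$?}
\end{center}

We show that the problem is NP-hard, and we determine the optimal ratio as a function of $n$ up to a constant factor. Our reduction needs unbounded dimension, so it does not decide NP-hardness for any fixed $d$.

\subsection{Our results}

The input of \textsc{Hyperplane TSP} is a family $\cH$ of $n\ge2$ hyperplanes $H_i=\{x\in\R^d:\ip{a_i}{x}=b_i\}$ with integer coefficients. A \emph{tour} is a closed polygonal curve, and $\OPT$ is the minimum length of a tour that meets every $H_i$. Running times are measured in the bit model, and all hidden constants are independent of $d$.

\begin{theorem}[Approximation algorithm]\label{thm:upper}
\textnormal{\textsc{Hyperplane TSP}} has a deterministic polynomial-time approximation algorithm with ratio $O(\min\{d,\log n\})$.
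\end{theorem}

Our main result is a matching lower bound. Its second part uses the Exponential Time Hypothesis (ETH)~\cite{IP01}, which excludes a $2^{o(\nu)}$-time algorithm for 3-SAT with $\nu$ variables.

\begin{restatable}[Lower bound]{theorem}{lowerBound}\label{thm:lower}
There is a constant $c>0$ such that the following hold.
\begin{enumerate}
\item[(a)] It is NP-hard to approximate \textnormal{\textsc{Hyperplane TSP}} within a factor of $c\log n$.
\item[(b)] Assuming ETH, no polynomial-time algorithm approximates it within a factor of $2^{c\sqrt{\log d}}$.
\end{enumerate}
\end{restatable}

The reduction is deterministic, and the short tour of a yes-instance is a single segment traversed twice. Part~(b) shows that the ratio $O(d)$ cannot be replaced by a power of $\log d$, although it leaves the exact dependence on $d$ open. A shortest open path that meets all hyperplanes has length between $\OPT/2$ and $\OPT$, so both theorems also hold for the path version.

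\subsection{Overview of the techniques}

\paragraph{The approximation algorithm.}
We optimize over the images of a fixed shape that meet all input objects. This approach has been used with boxes~\cite{DT16} and with homothets of grid polytopes~\cite{AFHS20}. Kisfaludi-Bak, Naranjo, and Odak~\cite{KNO26} use it with general affine images to approximate intersecting polytopes of minimum volume in fixed dimension. Our shape is the unit ball $\Ball$, and the cost of an affine image $A\Ball+p$ is the Frobenius norm of $A$. Every tour lies in such an ellipsoid whose cost is half the length of the tour, and a cheapest intersecting ellipsoid is the solution of a convex program.

For a random sign vector $s$, the segment with endpoints $p\pm2As$ meets each input hyperplane with constant probability. Hence $O(\log n)$ such segments meet all of them. For a fixed center, our convex program is the standard semidefinite relaxation for finding a short vector outside given slabs~\cite{LSTZ07,KLLSW12}. It is a weak relaxation for a single vector, but a tour can visit several.

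\paragraph{The lower bound.}
We reduce from \textsc{Label Cover}. As in hardness proofs for learning halfspaces~\cite{KS11,FGRW12}, coordinates correspond to labels and are tested by linear forms with varying signs. Each of our forms $f$ gives two hyperplanes, $f=1$ and $f=-1$. A satisfying labeling gives a point $x^*$ at which every form has value $\pm1$, so the segment $[-x^*,x^*]$ is feasible. A curve, however, may deal with different forms at different points. As in the covering PCPs of Guruswami, H\aa stad, and Sudan~\cite{GHS02}, we must find one test that all these points fail. That is, we need a form that is almost constant along the entire curve.

We arrange auxiliary forms in square arrays. The rows correspond to edges at one vertex of the \textsc{Label Cover} instance, and the columns to hash values of its labels. A test picks one entry from each column and adds the entries with signs. If the instance has small value, then a short curve turns some array into an array of functions whose squared norms are, on average over the rows, well spread among the columns. We choose the signs in rounds by the partial coloring method of Beck~\cite{Bec81} and Spencer~\cite{Spe85}. Each round handles a constant fraction of the remaining columns.

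Within one row, the columns that remain could be those with the largest norms. We avoid this by choosing a new row in every round. The number of bits that describe a partial coloring then decreases geometrically, and $2^{O(R)}$ explicit tests per array give a gap of order $R$. This is what allows a logarithmic gap in a reduction of polynomial size.

\section{Preliminaries}

We write $|x|$ for the Euclidean norm of a vector, $\|A\|_F$ for the Frobenius norm of a matrix, and $[m]=\{1,\dots,m\}$. The symbol $\log$ denotes the binary logarithm. We use the following standard form of the ellipsoid method.

\begin{theorem}[{\cite[Chapter 3]{GLS88}}]\label{thm:gls}
Let $K\subset\R^k$ be a compact convex set with a polynomial-time separation oracle. Suppose that $K$ lies within distance $D$ of the origin and contains a unit ball. Given a rational linear objective and a rational $\delta>0$, one can find a rational point of $K$ whose value is within $\delta$ of the minimum. The running time is polynomial in $k$, $\log D$, and the encoding length of the data.
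\end{theorem}

\paragraph{Limited independence.}
Let $X$ and $Y$ be finite sets, where $|Y|$ is a power of two. There is a list $\cF(X,Y)$ of at most $(2\max\{|X|,|Y|\})^4$ maps from $X$ to $Y$, constructible in polynomial time, such that a uniformly random member takes independent uniform values at any four or fewer distinct points. It is obtained from the polynomials of degree at most three over a field of characteristic two; see~\cite{ABI86}. We abbreviate $\cF(X,\{-1,1\})$ by $\cF(X)$.

If $(g_i)_{i\in X}$ are vectors in a real inner product space and $s\in\cF(X)$ is uniformly random, then
\begin{equation}\label{eq:moments}
\E\Big\|\sum_i s_ig_i\Big\|^2=\sum_i\|g_i\|^2,
\qquad
\E\Big\|\sum_i s_ig_i\Big\|^4\le3\Big(\sum_i\|g_i\|^2\Big)^2.
\end{equation}
Indeed, expanding the fourth moment gives $(\sum_i\|g_i\|^2)^2+2\sum_{i\ne j}\ip{g_i}{g_j}^2$.

\paragraph{Label Cover.}
An instance consists of a bipartite multigraph $(U,V,E)$ without isolated vertices, a set $\Sigma$ of labels, and a partial map $\pi_e:\Sigma\to\Sigma$ for each edge $e$. We write $u(e)\in U$ and $v(e)\in V$ for the endpoints of $e$, and $E_w$ for the set of edges at a vertex $w$. A labeling $\lambda:U\cup V\to\Sigma$ satisfies $e$ if $\pi_e(\lambda(u(e)))=\lambda(v(e))$. The \emph{value} of the instance is the largest fraction of edges satisfied by a labeling, and its \emph{size} is $M=\max\{|E|,|\Sigma|\}$.

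The first statement below is due to Dinur and Steurer~\cite{DS14}, building on Moshkovitz and Raz~\cite{MR10}. The second follows from the PCP theorem~\cite{ALMSS98} and Raz's parallel repetition theorem~\cite{Raz98}.

\begin{theorem}[Hardness of Label Cover]\label{thm:lc}
\leavevmode
\begin{enumerate}
\item[(a)] For every constant $C>0$, it is NP-hard to distinguish instances of size $M$ and value $1$ from instances of size $M$ and value at most $(\log M)^{-C}$.
\item[(b)] Given a 3-CNF formula with $\nu$ variables and an integer $k\ge2$, one can construct in time $\nu^{O(\log k)}$ an instance whose value is $1$ if the formula is satisfiable and at most $1/k$ otherwise.
\end{enumerate}
\end{theorem}

\section{An Ellipsoid-Based Structural Theorem}

In this section, we show that a short tour gives a cheap intersecting ellipsoid. We allow singular matrices, so our ellipsoids may be flat. The maximum of $\ip ax$ over $x\in A\Ball$ is $|A^\top a|$. Hence $A\Ball+p$ meets $H_i$ if and only if
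\begin{equation}\label{eq:meet}
|b_i-\ip{a_i}{p}|\le|A^\top a_i|.
\end{equation}

\begin{theorem}[Structural theorem]\label{thm:structural}
Every tour of length $\Lambda$ in $\R^d$ is contained in an ellipsoid $A\Ball+p$ with $\|A\|_F=\Lambda/2$.
\end{theorem}

\begin{proof}
Parametrize the tour as $\gamma:[0,1]\to\R^d$ with constant speed $\Lambda$. Put
\[
p=\gamma(0),\qquad X=\frac14\int_0^1\gamma'(t)\gamma'(t)^\top\,dt,\qquad A=X^{1/2}.
\]
Then $\|A\|_F^2=\tr X=\Lambda^2/4$. Since $\gamma$ is closed, every $a\in\R^d$ and $t_0\in[0,1]$ satisfy
\[
\ip{a}{\gamma(t_0)-p}\le\frac12\int_0^1|\ip{a}{\gamma'(t)}|\,dt
\le\frac12\Big(\int_0^1\ip{a}{\gamma'(t)}^2\,dt\Big)^{1/2}=|A^\top a|.
\]
Thus no hyperplane strictly separates $\gamma(t_0)$ from $A\Ball+p$, and the containment follows.
\end{proof}

\section{Finding a Tour via Convex Optimization}

We first compute an ellipsoid that is almost as cheap as the one in Theorem~\ref{thm:structural}.

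\begin{lemma}\label{lem:ellipsoid}
In polynomial time, one can compute a rational $d\times d$ matrix $A$ and a rational point $p$ such that $A\Ball+p$ meets every hyperplane of $\cH$ and $\|A\|_F\le\sqrt2\,\OPT$.
\end{lemma}

\begin{proof}
By linear programming, find the least $\lambda\ge0$ for which some cube $p+[-\lambda,\lambda]^d$ meets all hyperplanes. The constraints are $|b_i-\ip{a_i}{p}|\le\lambda\|a_i\|_1$. If $\lambda=0$, return $p$ and $A=0$. Otherwise $0<\lambda\le\OPT/2$, because an optimal tour stays within distance $\OPT/2$ of each of its points.

Substituting $X=AA^\top$ in~\eqref{eq:meet} gives the program
\[
\text{minimize }\tr X\quad\text{subject to}\quad X\succeq0
\quad\text{and}\quad(b_i-\ip{a_i}{p})^2\le a_i^\top Xa_i\ \text{ for all }i.
\]
Its constraints are convex in $(p,X)$ and have a polynomial-time separation oracle. Theorem~\ref{thm:structural} gives a feasible pair with trace $\OPT^2/4$, and the ball circumscribed about the cube gives one with trace $d^2\lambda^2$. Take the pair with the smaller trace. Projecting $p$ onto the span of the $a_i$ preserves feasibility, and $|\ip{a_i}{p}|\le|b_i|+d\lambda|a_i|$ for all $i$. By Cramer's rule, the resulting pair lies within distance $D$ of the origin, where $\log D$ is polynomial in the input length. After increasing $D$, the feasible pairs within this distance also include a unit ball, centered at $p=0$ and a large multiple of the identity matrix.

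Theorem~\ref{thm:gls} with $\delta=\lambda^2$ now gives a rational feasible pair with $\tr X\le\OPT^2/2$. Use Gaussian elimination to write $X=L\Delta L^\top$, where $L$ is rational and $\Delta$ is diagonal and nonnegative. Round each positive entry of $\Delta$ up to an integer power of four, call the result $\Delta_1$, and put $A=L\Delta_1^{1/2}$. Then $A$ is rational and $X\preceq AA^\top\preceq4X$. The first inequality implies~\eqref{eq:meet}, and the second gives $\|A\|_F^2\le2\,\OPT^2$.
\end{proof}

The next lemma is an application of the fourth moment method~\cite{Ber97}.

\begin{lemma}\label{lem:segment}
Let $A\Ball+p$ meet every hyperplane of $\cH'\subseteq\cH$. In polynomial time, one can find a vector $y$ with $|y|\le8\|A\|_F$ such that $[p-y,p+y]$ meets at least $|\cH'|/8$ hyperplanes of $\cH'$.
\end{lemma}

\begin{proof}
Choose $s\in\cF([d])$ uniformly and put $y=2As$. By~\eqref{eq:moments} and Markov's inequality, $|y|>8\|A\|_F$ has probability at most $1/16$. Fix $H_i\in\cH'$ and put $Z=\ip{a_i}{As}$. Then $\E Z^2=|A^\top a_i|^2$ and $\E Z^4\le3|A^\top a_i|^4$. The Paley--Zygmund inequality gives
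\[
\Pr\big[\,2|Z|\ge|A^\top a_i|\,\big]\ge\frac{(3/4)^2}{3}=\frac3{16},
\]
and this bound holds trivially if $A^\top a_i=0$. By~\eqref{eq:meet}, the segment meets $H_i$ whenever this event occurs. Thus, with probability at least $1/8$, the vector $y$ satisfies the length bound and the segment meets $H_i$. By averaging over $\cH'$, some $s$ has the required properties. We find it by trying every member of $\cF([d])$.
\end{proof}

\paragraph{Algorithm.}
To prove Theorem~\ref{thm:upper}, compute $A$ and $p$ by Lemma~\ref{lem:ellipsoid}. We construct two families of segments centered at $p$, each of which meets all hyperplanes. A tour can traverse a segment $[p-y,p+y]$, starting and ending at $p$, with length $4|y|$.

For the first family, repeatedly apply Lemma~\ref{lem:segment} to the hyperplanes not yet met. None remain after at most $8\ln n+1$ applications, so the tour has length at most $32(8\ln n+1)\|A\|_F$.

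For the second family, take $y=\lceil\sqrt d\,\rceil A_j$ for every column $A_j$ of $A$. These segments are the diagonals of an affine cross-polytope, as in~\cite{AHKS22}. For each $i$, some column satisfies $\sqrt d\,|\ip{a_i}{A_j}|\ge|A^\top a_i|$, and its segment meets $H_i$ by~\eqref{eq:meet}. The tour has length at most $8\sqrt d\sum_j|A_j|\le8d\|A\|_F$. Returning the tour with the smaller of the two bounds proves the theorem.\qed

\section{Lower bound: Balancing Along Curves}

We now show that the logarithmic factor cannot be avoided.

\lowerBound*

We begin with three lemmas on signed sums of functions. Let $\cW$ be the space of continuous piecewise-linear functions $g:[0,1]\to\R$ with $g(0)=0$. Give it the inner product $\int_0^1g'h'$, and write $\|g\|$ for the corresponding norm. By the Cauchy--Schwarz inequality, $\|g\|_\infty\le\|g\|$. If a polygonal curve starts at the origin and has constant speed $\Lambda$ on $[0,1]$, then its coordinate functions belong to $\cW$, and their squared norms sum to $\Lambda^2$.

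The first lemma is a special case of the entropy bound of Birman and Solomjak~\cite{BS67}. We include their subdivision argument to obtain an explicit constant.

\begin{lemma}\label{lem:entropy}
For $\rho,\eta>0$, the set $\{g\in\cW:\|g\|\le\rho\}$ can be partitioned into at most $e^{31\rho/\eta}$ classes such that $\|g-h\|_\infty\le\eta$ whenever $g$ and $h$ are in the same class.
\end{lemma}

\begin{proof}
Put $\delta=\eta/3$ and $\kappa=\rho/\delta$. Given $g$, start with $[0,1]$ and recursively bisect every interval $I$ with $|I|\int_I(g')^2>\delta^2$. At most $\min\{2^l,2^{-l}\kappa^2\}$ intervals of length $2^{-l}$ are bisected. Summing separately over $2^l\le\kappa$ and $2^l>\kappa$ shows that the total number $k$ of bisections is at most $4\kappa$. By the Cauchy--Schwarz inequality, $g$ varies by at most $\delta$ on each final interval.

Record the bisection tree and the integers $\lfloor g(t)/\delta\rfloor$ at the left endpoints $t$ of the $k+1$ final intervals. There are at most $4^k$ trees with $k$ bisections. The first integer is zero, and consecutive integers differ by at most one. The number of records is therefore at most
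\[
\sum_{0\le k\le4\kappa}12^k\le13^{4\kappa}\le e^{31\rho/\eta}.
\]
Two functions with the same record differ by at most $3\delta=\eta$ everywhere.
\end{proof}

\begin{lemma}[Partial coloring]\label{lem:partial}
Let $0<\eta\le\rho$, and let $B\ge256\rho/\eta$ be an integer. If $g_1,\dots,g_B\in\cW$ satisfy $\sum_b\|g_b\|^2\le\rho^2$, then there is $\xi\in\{-1,0,1\}^B$ with at least $B/4$ nonzero entries such that $\|\sum_b\xi_bg_b\|_\infty\le\eta$.
\end{lemma}

\begin{proof}
Let $s,s'\in\{-1,1\}^B$ be independent and uniform, and put $Z(s)=\frac12\sum_bs_bg_b$. Since $\E\|Z(s)\|^2\le\rho^2/4$, we have $\|Z(s)\|\le\rho$ with probability at least $3/4$. By the Cauchy--Schwarz inequality, $Z(s)$ and $Z(s')$ lie in a common class of Lemma~\ref{lem:entropy} with probability at least
\[
\tfrac9{16}e^{-31\rho/\eta}>e^{-32\rho/\eta}\ge e^{-B/8}.
\]
By Hoeffding's inequality, $s$ and $s'$ differ in fewer than $B/4$ positions with probability at most $e^{-B/8}$. Hence some $s$ and $s'$ give the same class and differ in at least $B/4$ positions. Take $\xi=(s-s')/2$, for which $\sum_b\xi_bg_b=Z(s)-Z(s')$.
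\end{proof}

Let $R\ge2$ be a power of two, and put $m=2^{20}R^5$. A \emph{signed transversal} $(r,\eps)$ assigns a row $r_j\in[m]$ and a sign $\eps_j\in\{-1,1\}$ to each column $j\in[m]$. Different columns may receive the same row. Call an $m\times m$ array $(G_{ij})$ of functions in $\cW$ \emph{spread} if, for every $S\subseteq[m]$, there is a row $i$ with
\begin{equation}\label{eq:spread}
\sum_{j\in S}\|G_{ij}\|^2\le R^2\sqrt{|S|/m}.
\end{equation}
The next lemma provides one short list of transversals that works for all spread arrays.

\begin{lemma}\label{lem:transversals}
In time $2^{O(R)}$, one can construct a list $\cT$ of signed transversals such that, for every spread array $(G_{ij})$, some $(r,\eps)\in\cT$ satisfies
\[
\Big\|\sum_{j=1}^m\eps_jG_{r_j,j}\Big\|_\infty\le\frac34.
\]
\end{lemma}

\begin{proof}
We describe a procedure that makes choices and does not refer to an array. It maintains the set $S$ of unassigned columns, initially $[m]$. Write $\theta=|S|/m$. While $\theta>(2R)^{-4}$, it performs the following round.
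\begin{enumerate}
\item Put $B=\lceil2^{16}R\,\theta^{1/8}\rceil$. Split $S$, by a fixed rule, into blocks $S_1,\dots,S_B$ whose sizes differ by at most one.
\item Choose a row $i\in[m]$, a sign vector $s\in\cF([m])$, and a vector $\xi\in\{-1,0,1\}^B$ with at least $B/4$ nonzero entries.
\item For every $b$ with $\xi_b\ne0$ and every $j\in S_b$, set $r_j=i$ and $\eps_j=\xi_bs_j$, and remove $j$ from $S$.
\end{enumerate}
In a final step, it chooses a row $i$ and a sign vector $s\in\cF([m])$, and sets $r_j=i$ and $\eps_j=s_j$ for all remaining columns. Let $\cT$ contain the outcomes of all sequences of choices.

In every round, $|S|>m/(2R)^4=2^{16}R\ge B$. Each block thus has at least $|S|/(2B)$ columns, and the round removes at least $|S|/8$ columns. If $\theta_k$ is the value of $\theta$ at the start of round $k=0,1,\dots$, then $\theta_k\le(7/8)^k$. Hence there are $O(\log R)$ rounds. Since $(7/8)^{1/8}\le63/64$, we also have
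\begin{equation}\label{eq:geometric}
\sum_k\theta_k^{1/8}\le64.
\end{equation}
The values of $B$ therefore sum to at most $2^{22}R+O(\log R)$. Each row and each sign vector is specified by $O(\log R)$ bits, and each vector $\xi$ by $2B$ bits. A whole sequence of choices is thus specified by $O(R+\log^2R)=O(R)$ bits, which proves the time bound.

Now fix a spread array. In each round, put $\rho=R\,\theta^{1/4}$ and $\eta=\theta^{1/8}/256$. Then $\eta<1/2<\rho$ and $B\ge256\rho/\eta$. Choose a row $i$ satisfying~\eqref{eq:spread} for the current set $S$. By the first identity in~\eqref{eq:moments}, there is $s\in\cF([m])$ for which the block sums $g_b=\sum_{j\in S_b}s_jG_{ij}$ satisfy $\sum_b\|g_b\|^2\le\rho^2$. Choose $\xi$ by Lemma~\ref{lem:partial}. The columns assigned in this round contribute $\sum_b\xi_bg_b$, whose supremum norm is at most $\eta$. By~\eqref{eq:geometric}, all rounds together contribute at most $1/4$.

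In the final step, $\theta\le(2R)^{-4}$, so some row $i$ satisfies $\sum_{j\in S}\|G_{ij}\|^2\le1/4$. By~\eqref{eq:moments}, some $s\in\cF([m])$ gives $\|\sum_{j\in S}s_jG_{ij}\|\le1/2$. The same bound holds for the supremum norm, and the total is at most $3/4$.
\end{proof}

Both parts of the theorem follow from one reduction, with different values of $R$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a \textsc{Label Cover} instance of size $M$ whose value is either $1$ or at most $1/(2m)=2^{-21}R^{-5}$. At each $v\in V$, duplicate some of the edges once so that $|E_v|$ becomes a power of two. This preserves value $1$ and at most doubles the value otherwise. From now on, $E$ is the new edge set, $N=|E|\le2M$, and the value is either $1$ or at most $1/m$. We construct a family $\cH$ with
\begin{equation}\label{eq:gap}
\OPT\le4\sqrt N\ \text{ in the first case},\qquad
\OPT>\tfrac18R\sqrt N\ \text{ in the second}.
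\end{equation}

\paragraph{The hyperplanes.}
We use one coordinate $x_{e,\sigma}$ for each $e\in E$ and $\sigma\in\Sigma$, so $d\le2M^2$. For $u\in U$, define the linear forms
\[
z_{u,\sigma}(x)=\frac1{|E_u|}\sum_{e\in E_u}x_{e,\sigma}.
\]
A \emph{configuration} consists of a vertex $v\in V$, a sequence of edges $(e_1,\dots,e_m)\in\cF([m],E_v)$, a hash function $h\in\cF(\Sigma,[m])$, and a sign vector $s\in\cF(\Sigma)$. It defines an $m\times m$ array of linear forms
\[
\ell_{ij}=\sum_{\sigma:\ h(\pi_{e_i}(\sigma))=j}s_\sigma\,z_{u(e_i),\sigma}.
\]
Labels on which $\pi_{e_i}$ is undefined do not occur in row $i$. For every configuration and every $(r,\eps)\in\cT$, put
\[
f=\sum_{j=1}^m\eps_j\,\ell_{r_j,j},
\]
and add the hyperplanes $\{f=1\}$ and $\{f=-1\}$ to $\cH$, clearing denominators. There are $(Mm)^{O(1)}$ configurations, so the construction takes time $M^{O(1)}2^{O(R)}$.

If some $f$ is identically zero, we instead output two parallel hyperplanes at distance $RN$. The next paragraph shows that this cannot happen when the value is $1$, and in the other case~\eqref{eq:gap} then holds trivially.

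\paragraph{A short tour from a labeling.}
Suppose that $\lambda$ satisfies every edge. Set $x^*_{e,\sigma}=1$ if $\sigma=\lambda(u(e))$, and $x^*_{e,\sigma}=0$ otherwise. Then $|x^*|=\sqrt N$, and $z_{u,\sigma}(x^*)$ is $1$ for $\sigma=\lambda(u)$ and $0$ for all other labels.

Fix a configuration. Every edge $e_i$ maps $\lambda(u(e_i))$ to the same label $\lambda(v)$. Hence, in every row, $\ell_{ij}(x^*)=\pm1$ for $j=h(\lambda(v))$ and $\ell_{ij}(x^*)=0$ for all other $j$. A signed transversal picks exactly one entry of column $h(\lambda(v))$, so $f(x^*)=\pm1$. Thus each hyperplane contains $x^*$ or $-x^*$. Traversing $[-x^*,x^*]$ twice gives a feasible tour of length $4\sqrt N$.

\paragraph{A labeling from a short curve.}
Suppose now that the value is at most $1/m$. Let $\gamma:[0,1]\to\R^d$ be any polygonal curve of length at most $R\sqrt N/8$, parametrized with constant speed. We will show that it misses a hyperplane. Put $y(t)=\gamma(t)-\gamma(0)$, and define
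\[
g_{u,\sigma}=z_{u,\sigma}\circ y\in\cW,\qquad W_u=\sum_\sigma\|g_{u,\sigma}\|^2.
\]
By convexity of the squared norm,
\[
\sum_{u\in U}|E_u|\,W_u\le\sum_{e,\sigma}\|y_{e,\sigma}\|^2\le R^2N/64.
\]
Call $u$ \emph{light} if $W_u\le R^2/8$. For a uniformly random edge $e$, the vertex $u(e)$ is light with probability at least $7/8$. Put $w_u(\sigma)=8\|g_{u,\sigma}\|^2/R^2$ if $u$ is light, and $w_u(\sigma)=0$ otherwise. For each edge $e$ and label $\beta$, put
\[
q_e(\beta)=\sum_{\sigma:\ \pi_e(\sigma)=\beta}w_{u(e)}(\sigma).
\]
Both $w_u$ and $q_e$ are nonnegative and have total mass at most one.

Label the vertices independently. Give $u\in U$ the label $\sigma$ with probability $w_u(\sigma)$, and give $v\in V$ the label $\beta$ with probability $|E_v|^{-1}\sum_{e'\in E_v}q_{e'}(\beta)$. Any remaining probability goes to an arbitrary label. The expected fraction of satisfied edges is at most $1/m$, and therefore
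\begin{equation}\label{eq:collision}
\E_{v,e,e'}\sum_\beta q_e(\beta)\,q_{e'}(\beta)\le\frac1m.
\end{equation}
Here $v$ is chosen with probability $|E_v|/N$, and $e,e'$ are independent uniform edges of $E_v$.

\paragraph{Finding a spread array.}
Choose $v$ with probability $|E_v|/N$, and then choose the other three parts of a configuration independently and uniformly. Each $e_i$ is a uniformly random edge of $E$. For $i\ne i'$, the triple $(v,e_i,e_{i'})$ has the distribution used in~\eqref{eq:collision}.

Let $G_{ij}=\ell_{ij}\circ y$, and call row $i$ light if $u(e_i)$ is light. Put $X_{ij}=8\|G_{ij}\|^2/R^2$ in light rows and $X_{ij}=0$ in the other rows. Also define
\[
Q_{ij}=\sum_{\beta:\ h(\beta)=j}q_{e_i}(\beta),\qquad
\mu_j=\frac1m\sum_{i=1}^mX_{ij}.
\]
We bound $\E\sum_j\mu_j^2$ by averaging first over $s$, then over $h$, and finally over the vertex and its edges.

In a light row, $G_{ij}$ is a signed sum of functions $g_{u(e_i),\sigma}$ whose squared norms add up to $R^2Q_{ij}/8$. Thus~\eqref{eq:moments} gives $\E_sX_{ij}^2\le3Q_{ij}^2$, and this also holds in the other rows. By the Cauchy--Schwarz inequality,
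\[
\E_s\,[X_{ij}X_{i'j}]\le3\,Q_{ij}Q_{i'j}\qquad\text{for all }i,i',j.
\]
Two distinct labels have the same hash value with probability $1/m$, so
\[
\E_h\sum_jQ_{ij}Q_{i'j}\le\sum_\beta q_{e_i}(\beta)\,q_{e_{i'}}(\beta)+\frac1m.
\]
For $i\ne i'$, the right side has expectation at most $2/m$ by~\eqref{eq:collision}. For $i=i'$, we use $\sum_jQ_{ij}^2\le1$. It follows that
\[
\E\sum_j\mu_j^2\le\frac3{m^2}\Big(m+m(m-1)\,\frac2m\Big)\le\frac9m.
\]

By Markov's inequality, $\sum_j\mu_j^2>16/m$ has probability at most $9/16$. The expected fraction of rows that are not light is at most $1/8$, so this fraction exceeds $1/2$ with probability at most $1/4$. Since $9/16+1/4<1$, we can fix a configuration with $\sum_j\mu_j^2\le16/m$ and at least $m/2$ light rows.

Let $S\subseteq[m]$. Averaging over the light rows and applying the Cauchy--Schwarz inequality, we find a light row $i$ with
\[
\frac8{R^2}\sum_{j\in S}\|G_{ij}\|^2=\sum_{j\in S}X_{ij}
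\le2\sum_{j\in S}\mu_j\le8\sqrt{|S|/m}.
\]
This is~\eqref{eq:spread}, so the array $(G_{ij})$ is spread.

\paragraph{Correctness of the reduction.}
Apply Lemma~\ref{lem:transversals} to this array. It gives a form $f$ of our construction with $|f(\gamma(t))-f(\gamma(0))|\le3/4$ for all $t$. Thus $f$ varies by at most $3/2$ along $\gamma$, and $\gamma$ cannot meet both $\{f=1\}$ and $\{f=-1\}$. This completes the proof of~\eqref{eq:gap}.

An algorithm with ratio at most $R/64$ consequently distinguishes the two cases. Its tour has length at most $R\sqrt N/16$ in the first case and more than $R\sqrt N/8$ in the second, and a numerical estimate of the length tells these apart.

\paragraph{Choosing the parameters.}
For part~(a), use Theorem~\ref{thm:lc}(a) with $C=6$, and let $R$ be the power of two with $\log M\le R<2\log M$. For large $M$, we have $(\log M)^{-6}\le2^{-21}R^{-5}$, as required; smaller instances are solved directly. The reduction takes polynomial time. In particular, $n\le M^{C_1}$ for an absolute constant $C_1$. Hence $c\log n\le R/64$ whenever $c\le1/(64C_1)$.

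For part~(b), take a 3-CNF formula with $\nu$ variables, and let $R$ be the power of two with $\sqrt\nu\le R<2\sqrt\nu$. Theorem~\ref{thm:lc}(b) with $k=2^{21}R^5$ gives an instance of size $M=2^{O(\log^2\nu)}$. We construct $\cH$ in time $2^{O(\sqrt\nu)}$, and $\sqrt{\log d}\le C_2\log\nu$ for an absolute constant $C_2$. If $c\le1/(4C_2)$ and $\nu$ is large, then
\[
2^{c\sqrt{\log d}}\le\nu^{1/4}\le R/64.
\]
A polynomial-time algorithm with this ratio would decide satisfiability in time $2^{O(\sqrt\nu)}$, contradicting ETH.
\end{proof}

\end{document}
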